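# A quadratic bound on the dimension of posets with k-outerplanar cover graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that posets with k-outerplanar cover graphs have dimension O(k²), and that posets of height h with planar cover graphs have dimension O(h²). The best previous bounds were cubic. The main new step is that the dimension of a doubly exposed set of pairs is linear, rather than quadratic, in the order of a largest standard example.

## 1. Introduction

The standard example Sₙ consists of minimal elements a₁,…,aₙ and maximal elements b₁,…,bₙ, with aᵢ<bⱼ exactly when i≠j. Let se(P) be the largest n≥2 such that P contains Sₙ, or 1 if there is none.

**Previous results.** Posets with outerplanar cover graphs have dimension at most 4 [FTW]. Streib and Trotter [ST] bounded the dimension of posets with planar cover graphs in terms of the height h, and Kozik, Micek and Trotter [KMT] obtained O(h⁶). Gorsky and Seweryn [GS] proved O(k³) for k-outerplanar cover graphs and deduced O(h³). To our knowledge, these are the best known bounds. The known lower bounds are linear [K, JMW].

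Blake, Hodor, Micek, Seweryn and Trotter proved dim(P)=O(se(P)⁸) for planar cover graphs [B1]. Bounds linear in se(P) are known for posets with planar diagrams [B2], and for posets with planar cover graphs and a unique minimal element [BMT]. These results do not improve the cubic bounds in general.

**New results.** There is an absolute constant C for which the following two theorems hold.

**Theorem 1.** If P has a k-outerplanar cover graph, then

dim(P) ≤ C·k·min{k, se(P)}.

**Theorem 2.** If P has height h and a planar cover graph, then

dim(P) ≤ C·h·min{h, se(P)}.

A set I of incomparable pairs is *doubly exposed* if some plane drawing of the cover graph has vertices x₀,y₀ on its outer face with x₀≤b and a≤y₀ for all (a,b)∈I. Let dim_P(I) be the least number of linear extensions that together reverse all pairs of I. Let ρ(I) be the largest n for which there are first coordinates a₁,…,aₙ and second coordinates b₁,…,bₙ of pairs in I such that aᵢ≤bⱼ exactly when i≠j. For n≥3 these elements form Sₙ, so ρ(I)≤max{2,se(P)}.

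**Theorem 3.** If I is doubly exposed, then dim_P(I) ≤ 1284(ρ(I)+1).

This improves the quadratic bound for doubly exposed sets in [KMT]. We do not settle whether the bounds in Theorems 1 and 2 can be made linear.

**Method and credit.** We use unfolding from [ST] and the reduction by outerplanar layers from [GS]. Colouring pairs by lengths of chains of standard examples comes from [KMT]. The separating curve in Section 4 adapts an idea of [KMT, GS]. The new ingredients are a linear colouring theorem for certain set systems (Section 3) and a constant-factor reduction of doubly exposed sets to these systems (Section 5).

## 2. Conventions

We work with finite acyclic plane digraphs, with parallel edges allowed. Write u≤v if there is a directed path, possibly trivial, from u to v. A poset is represented by its cover graph directed upwards.

A *pair* is p=(a,b) with a≰b. We call a its *row* and b its *column*. For p′=(a′,b′), there is an *arc* p→p′ if a≤b′. A *cycle* is a sequence of pairs (aᵢ,bᵢ), i∈ℤ/n, with n≥2, such that aᵢ≤bⱼ exactly when j=i+1. We will use the following immediate fact.

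**(P)** Given a cycle and directed paths Wᵢ from aᵢ to bᵢ₊₁, no directed path meets two different Wᵢ.

Let χ(I) be the least number of colours needed to colour I with no monochromatic cycle. Trotter and Moore [TM] showed that dim_P(I)=χ(I) for nonempty sets I of incomparable pairs. Unless P is a chain, dim(P) is this number for the set of all incomparable pairs.

Define ρ(I) and double exposure for digraphs as above. Both χ(I) and ρ(I) depend only on which rows reach which columns, so we may change the digraph while preserving that relation. In particular, we may replace each row by a new pendant source and each column by a new pendant sink. *Duality* means reversing all edges and exchanging rows with columns.

**Reductions.** We say that I *reduces with factor c* to sets of a given kind if I can be c-coloured, and each colour class partitioned into groups, so that:

- every monochromatic cycle lies in one group;
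- every group containing a cycle is of the given kind.

Then χ(I) is at most c times the largest value of χ on a group. Factors multiply when reductions are composed. We usually form groups using a quantity that is weakly monotone along the arcs of every monochromatic cycle, and hence constant on it.

**Radial width.** A curve is *normal* if it meets the drawing only in vertices. Let w(G) be the least w≥1 such that any two faces are joined by a normal curve containing at most w vertices.

Deletions, subdivisions, and additions that split no face do not increase w(G). Adding one edge, or one vertex with incident edges, increases it by at most 1.

The *depth* of a vertex v is the least number of vertices on a normal curve from v to the outer face. Depths are at most w(G)+1, and depths of adjacent vertices differ by at most 1. If all depths are at most k, as in a k-outerplanar drawing, then w(G)≤2k.

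## 3. A colouring theorem for set systems

Let Z be a finite linearly ordered set. Consider two indexed families of subsets of Z, called rows and columns, satisfying:

**(G)** If X and Y belong to the same family and y∈Y, then X∖Y does not have elements on both sides of y.

This strengthens the ABA-free condition of [KP]. We mostly use it in this form: if X∖Y has an element on one side of y∈Y, then all elements of X on the other side belong to Y.

Read "a≤b" as "a∩b≠∅". Pairs, cycles, χ and ρ are then defined as before. The setting is symmetric under exchanging the two families.

**Theorem 4.** Under (G), every set I of pairs satisfies χ(I)≤2ρ(I)+2.

We may assume that the families consist of the rows and columns of I. Put ρ=ρ(I).

A *frame* is a sequence of triples (aᵢ,bᵢ,zᵢ), 1≤i≤n, consisting of a row, a column and a point, such that

z₁<⋯<zₙ,  zᵢ∈aᵢ∩bᵢ,  aᵢ∩bⱼ=∅ for i≠j.

Within a frame, write [i,j] for the pair (aᵢ,bⱼ). Subsequences of frames are frames.

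Every cycle gives a frame: choose a point in the intersection corresponding to each arc, and sort these points. The cycle then contains exactly one pair [1,j] and one pair [i,1]. Call them its *upper* and *lower leading pairs*, respectively.

Write e≺p if e=[2,1] and p=[1,2] in some frame of length two.

**Lemma 5.** The relation ≺ is a strict partial order whose chains have at most ρ elements. Let rk(p) be the maximum size of a chain with top p. In every frame,

rk([i,1])<rk([1,2]) for all i≥2.

*Proof.* Suppose (a′,b′)≺(a,b)≺(a″,b″). Choose witnesses x<y and s<t with

x∈a∩b′, y∈a′∩b, s∈a″∩b, t∈a∩b″.

If x<s, then t∈a∖a″ and (G) give x∈a″. If s<x, then y∈b∖b′ gives s∈b′. Thus min{x,s}∈a″∩b′.

If y<t, then x∈a∖a′ gives t∈a′. If t<y, then s∈b∖b″ gives y∈b″. Thus max{y,t}∈a′∩b″. This proves transitivity. Irreflexivity and the bound on chains follow from the definitions.

Now let i>2 and (a′,b′)≺[i,1]. Choose witnesses x<y with x∈aᵢ∩b′ and y∈a′∩b₁. Note that x≠z₂.

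If x>z₂, then y∈b₁∖b′ gives z₁∈b′. The points z₁,x∈b′∖b₂ then lie on both sides of z₂, contrary to (G). So x<z₂, and zᵢ∈aᵢ∖a₂ gives x∈a₂. Hence (a′,b′)≺[2,1]. It follows that rk([i,1])≤rk([2,1])<rk([1,2]). ∎

Call a pair *rising* if it is [1,3] in some frame, and *falling* if it is [3,1] in some frame. Call it *central* if it is both.

**Lemma 6.** Suppose p is [3,1] in a frame with points s<m<t, and [1,2] in a frame with points x<y. Then x<m<y. The same holds if p is [1,3] in the first frame and [2,1] in the second.

*Proof.* The two statements are symmetric, so we prove the first. Write p=(a,b). Let (c,d,m) be the middle triple of the first frame, and let the second frame be (a,b′,x),(a′,b,y). Note that s∈b, t∈a and m∉a∪b.

If m<x, then y∈b∖b′ gives s∈b′. Thus s,x∈b′∖d lie on both sides of m. If m>y, then x∈a∖a′ gives t∈a′. Thus y,t∈a′∖c lie on both sides of m. Both contradict (G). ∎

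**Lemma 7.** Let p=[1,j] and q=[i,1] be central pairs in a frame with first point z. If p is [2,1] in another frame, with points u<v, then u<z.

*Proof.* Write p=(a,b), and let b₁ be the column of q, so z∈a∩b₁. Let â be the first row of the second frame. Then u∈â∩b and v∈a∖â. As u≠z, suppose for a contradiction that z<u.

Choose three frames as follows.

| Role | Points | Middle triple | Consequences |
|---|---|---|---|
| p=[3,1] | s<m<t | (c,d,m) | s∈b∖d, t∈a∖c, c∩b=a∩d=∅ |
| p=[1,3] | x<m″<y | (c″,d″,m″) | y∈b∖d″, m″∉b |
| q=[1,3] | s′<m′<t′ | (c′,d′,m′) | t′∈b₁∖d′, z∉c′ |

Lemma 6 gives u<m″ and z<m′. Since t′∈b₁∖d′, condition (G) gives z∈d′.

We first show that u<m. Otherwise m<u<m″<y. From s∈b∖d we get y∈d. From y∈d∖d″ we then get m∈d″. Now m,m″∈d″∖b lie on both sides of u, a contradiction. Therefore z<u<m.

Suppose m′≥m. From z∈b₁∖d we get t′∈d. From t′∈d∖d′ we then get m∈d′. Thus z,m∈d′∖b lie on both sides of u, a contradiction.

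Suppose m′<m. From z∈a∖c′ we get t∈c′. Since t∈c′∖c, every element of c′ before m belongs to c, and so not to b. In particular, m′∉b and u∉c′. As z,m′∈d′∖b, condition (G) forces m′<u. Finally, v∈a∖â gives z∈â. Thus z,u∈â∖c′ lie on both sides of m′, again a contradiction. ∎

*Proof of Theorem 4.* In a cycle of non-rising pairs, the upper leading pair must be [1,2]. By Lemma 5, its rank differs from that of the lower leading pair. So ρ colours suffice for the non-rising pairs. By symmetry, ρ further colours suffice for the non-falling pairs.

Now consider cycles of central pairs. Suppose that p is the upper leading pair of one such cycle and the lower leading pair of another. Let z and u be the first points of the respective frames. Lemma 7 gives u<z. With the two families exchanged, it gives z<u. This is impossible.

Colour each central pair according to whether it occurs as an upper leading pair of a cycle of central pairs. The two leading pairs of every such cycle get different colours, so two more colours suffice. ∎

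## 4. Split sets

We regard drawings as lying on the sphere. A set J of pairs is *split* in a digraph G if there are a simple closed curve Γ, bounding closed disks Γ⁺ and Γ⁻, and a point o∈Γ off the drawing, with the following properties.

1. Γ meets G only in a set Z of vertices. Edges entering Z lie in Γ⁺, and edges leaving Z lie in Γ⁻.
2. Every row has a *tether*: a simple curve from it to o in Γ⁺ that meets Γ only at o, first follows a directed path of G, and then avoids G.
3. Every column has such a tether in Γ⁻, with the directed path followed backwards.

This definition is self-dual. Order Z along Γ, starting from o. For a vertex v in Γ⁺, let Z(v) be the set of vertices of Z that it reaches. For a column b, let Z(b) be the set of vertices of Z that reach it. Then a≤b if and only if Z(a)∩Z(b)≠∅.

**Lemma 8.** The sets Z(a) and Z(b) satisfy (G), and hence χ(J)≤2ρ(J)+2. Moreover, for every row a and vertex v in Γ⁺, the set Z(a)∖Z(v) lies in one component of Γ∖Z(v).

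*Proof.* Suppose z₁<z₂<z₃, with z₁,z₃∈Z(a)∖Z(a′) and z₂∈Z(a′). Directed paths from a to z₁ and z₃ form a connected set in Γ⁺. So do the tether of a′ and a directed path from a′ to z₂. Their ends alternate on Γ, so the two sets meet. Then a′ reaches z₁ or z₃, a contradiction. The argument for columns is dual.

For the last assertion, use two directed paths from v to Z in place of the tether and the path from a′. ∎

Gorsky and Seweryn bound doubly exposed standard examples linearly in the outerplanarity by finding Kelly subposets. For split sets there is a direct argument.

**Lemma 9.** If J is split in G and w(G)≤w, then ρ(J)≤252w+182.

*Proof.* Take rows aᵢ and columns bᵢ, 1≤i≤n, with n≥3 and aᵢ≤bⱼ exactly when i≠j. In set expressions, we identify them with their subsets of Z. An inequality between sets means that it holds for all their elements.

Any two of the pairs (aᵢ,bᵢ) are comparable under ≺. Number them increasingly. By (G),

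**(O)** aⱼ∖aᵢ < aᵢ∖aⱼ and bᵢ∖bⱼ < bⱼ∖bᵢ whenever i<j.

**Step 1: each vertex alternates a bounded number of times.** Fix a vertex v. Label an index i with A if aᵢ≤v, and with B if v≤bᵢ. No index gets both labels. We claim that there are no indices

j₀<i₁<j₁<i₂<j₂<i₃<j₃<i₄

with all the i's labelled A and all the j's labelled B.

By duality, which also reverses the numbering, assume v∈Γ⁺. Put V=Z(v). For each A-index i we have V⊆aᵢ and V∩bᵢ=∅. For each B-index j choose zⱼ∈V∩bⱼ. Since zⱼ lies in both aᵢ∖aⱼ and bⱼ∖bᵢ, (O) gives:

(∗) Both aⱼ∖aᵢ and bᵢ∖bⱼ lie before zⱼ if i<j, and after zⱼ if i>j. The same therefore holds for aⱼ∩bᵢ.

Choose

u₁∈a_{j₁}∩b_{i₁}, u₂∈a_{j₂}∩b_{i₂}, s∈a_{j₃}∩b_{i₃}, t∈a_{j₃}∩b_{i₄}.

None of these points is in V. By (∗), we have u₁,u₂,t∈a_{i₃} and u₁,u₂,s∈a_{i₄}. By Lemma 8, all four points lie in one component of Γ∖V. Since s<z_{j₃}<t, this component contains o. Since u₁<z_{j₁} and u₂<z_{j₂}, both u₁ and u₂ precede all of V.

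Now (∗) gives u₂∉a_{j₁}, u₁∉b_{i₂}, and u₁,u₂∈b_{j₀}. In particular, u₁≠u₂.

- If u₂<u₁, then u₂,z_{j₁}∈a_{i₃}∖a_{j₁} lie on both sides of u₁.
- If u₁<u₂, then u₁,z_{j₀}∈b_{j₀}∖b_{i₂} lie on both sides of u₂.

Both contradict (G), proving the claim. Consequently, at most seven cuts divide {1,…,n} into intervals none of which contains both labels.

**Step 2: one curve separates many rows from their columns.** We find a row a\*, a column b\*, a point z\*∈a\*∩b\*, and a set M of at least n/2−1 indices. For each j∈M, the sets aⱼ∖a\* and bⱼ∖b\* will be nonempty and lie on opposite sides of z\*.

We use the following observation. If Y∖X<z<Y′∖X, then Y∖X⊆Y∖Y′ and Y′∖X⊆Y′∖Y.

Put m=⌈n/2⌉, and choose z∈aₘ₋₁∩bₘ and z′∈aₘ∩bₘ₊₁. These points are distinct.

If z<z′, take (a\*,b\*,z\*)=(aₘ₋₁,bₘ,z). By (O) and (G), we have aₘ∖a\*<z<bₘ₊₁∖b\*. For j>m, each of aⱼ∖a\* and bⱼ∖b\* lies on one side of z. The observation and (O) force aⱼ∖a\*<z<bⱼ∖b\*. Take M={j : j>m}.

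If z′<z, take (a\*,b\*,z\*)=(aₘ,bₘ₊₁,z′). Now bₘ∖b\*<z′<aₘ₋₁∖a\*, and the same argument applies with M={j : j<m}.

Take a directed path from a\* through z\* to b\*. Let v be its last vertex on the tether of a\*, and u its first vertex on the tether of b\*. Form a simple closed curve Ξ from three pieces:

- Ξ₁, the part of the first tether from o to v;
- Ξ₂, the part of the path from v to u;
- Ξ₃, the part of the second tether from u to o.

Each piece meets G in a single directed path. The curve Ξ crosses Γ exactly at o and z\*. A directed path from aⱼ to aⱼ∖a\* avoids Ξ, as does a directed path from bⱼ∖b\* to bⱼ. Hence Ξ separates aⱼ from bⱼ for every j∈M.

**Step 3: counting.** For r=1,2,3, join the ends of Ξᵣ by a normal curve ηᵣ, using at most 3w+2 vertices in total. Apply Step 1 to these vertices. This divides the indices into at most 21w+15 intervals. For i≠j in the same interval, every directed path from aᵢ to bⱼ avoids η=η₁∪η₂∪η₃.

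Suppose one interval contains seven indices of M. The directed paths among their rows and columns form a connected set avoiding η. So all fourteen vertices have the same winding parity with respect to the closed curve η.

Let πᵣ denote winding parity with respect to the closed curve formed by Ξᵣ and ηᵣ. Modulo 2, these three closed curves and η sum to Ξ. Thus each of the seven indices j has an r with πᵣ(aⱼ)≠πᵣ(bⱼ).

Two of these indices, i and j, have the same r and satisfy πᵣ(aᵢ)=πᵣ(aⱼ). Directed paths from aᵢ to bⱼ and from aⱼ to bᵢ must then both meet Ξᵣ. This contradicts (P).

Therefore n/2−1≤6(21w+15). ∎

## 5. From doubly exposed sets to split sets

**Theorem 10.** A doubly exposed set in G reduces with factor 642 to sets that are split in digraphs of radial width at most w(G)+2.

Together with Lemma 8, this proves Theorem 3. The rest of this section proves Theorem 10.

Make all rows and columns pendant. Replace x₀ and y₀ by a new pendant source and sink in the outer face. Add two edges from x₀ to y₀ that together bound the drawing. The radial width increases by at most 2. From now on we only subdivide and delete.

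### 5.1 Restricting to one face

The *core* is the subgraph induced by {v : x₀≤v≤y₀}. It contains no row or column. It is a planar st-graph: it is acyclic and has a unique source and a unique sink, both on the outer face.

We use the standard structure of such graphs [DETT, Section 4.2]. Each bounded face is bounded by two internally disjoint directed paths from its *bottom* to its *top*. The bounded faces can be numbered F₁,F₂,… so that, for each t≥0, a directed x₀–y₀ path Nₜ has exactly F₁,…,Fₜ on its left. The paths Nₜ₋₁ and Nₜ differ only along the boundary of Fₜ. Consequently:

**(C)** A path in the core between Nₜ₋₁ and Nₜ contains a vertex that is at most the bottom of Fₜ or at least its top.

For a row or column v, let φ(v) be the index of the core face containing it. A row reaches the top of its face, and a column is reached from the bottom of its face.

The pairs with φ(a)<φ(b) contain no cycle. To see this, suppose there is one, and number it so that φ(a₁) is minimum. Take paths Wᵢ as in (P), and put t=φ(a₂). Then W₁ meets Nₜ, so W₂ does not. Hence

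φ(a₁)≤φ(a₃)<φ(b₃)≤t.

Thus W₁ also meets Nₜ₋₁, so W₂ does not, and φ(b₃)=t. Applying (C) to W₁ gives a₁≤b₃ or a₂≤b₂, a contradiction.

Symmetrically, the pairs with φ(a)>φ(b) contain no cycle. Give these two classes one colour each.

A cycle among the remaining pairs lies in a single face, since otherwise two of its paths Wᵢ meet the same Nₜ. Fix a face F, and consider only pairs inside F.

### 5.2 Ports, walls and regions

The *walls* of F are its two boundary paths with their ends removed. Choose a closed disk D inside F containing all vertices inside F and all edges between them. Choose it so that ∂D crosses each edge between these vertices and ∂F exactly once.

Subdivide at the crossings, and call the new vertices *ports*. A port is an *in-port* or an *out-port* according as its edge enters or leaves D. Its *foot* is its neighbour on ∂F. A port is *on* a wall if its foot is. Ports on a wall are ordered from low to high along ∂D, consistently with their feet. Different ports may share a foot.

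Let H be the digraph in D. It has no directed path from an in-port to an out-port, because such a path would belong to the core. The *ports of a row* are the out-ports it reaches in H. The *ports of a column* are the in-ports that reach it in H. Every row and column has a port.

No row reaches the bottom of F, since it would then reach the column paired with it. Dually, the top of F reaches no column. By (C), vertices on opposite walls are incomparable. Therefore a≤b holds exactly when at least one of the following holds:

- H contains a directed path from a to b;
- a and b have ports on the same wall, with respective feet u≤v.

Call an arc *inner* if it is witnessed in H, and a *wall arc* otherwise.

Use 16 colours to record on which walls the row has ports and on which walls the column has ports. Fix a colour. A wall is *active* if all rows and all columns have ports on it. Only active walls can give comparabilities.

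For an active wall, let ω(a) be the lowest port of a on it, and ι(b) the highest port of b on it. If a≰b, then the foot of ω(a) is strictly above the foot of ι(b). Thus:

**(W)** For a wall arc (a,b)→(a′,b′) using this wall, ω(a′) is strictly higher than ω(a), and ι(b′) is strictly higher than ι(b).

Take a thin neighbourhood in D of the subgraph reachable in H from the in-ports. Fill in all complementary components that do not meet ∂D. Colour the resulting set black and the rest of D white.

The two colours are separated by disjoint simple curves with ends on ∂D, called *chords*. The chords divide D into disks, called *regions*, whose adjacency graph is a tree. Every edge crossing a chord goes from white to black. Subdivide at these crossings, and call the new vertices *gates*.

Out-ports are white and in-ports are black. Hence a row a and all its ports lie in one white region K(a). Likewise, a column b and all its ports lie in one black region B(b). A directed path in H from a to b requires K(a) and B(b) to be adjacent.

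Each chord cuts D into two closed disks. We call them its *white side* and *black side*, according to the colour next to the chord.

**Lemma 11.** Suppose all rows of a set J lie on the white side of a chord γ, and all its columns lie on the black side. Suppose also that, on each active wall, every ω(a) is higher than every ι(b). Then J reduces with factor 4 to split sets.

*Proof.* For each active wall, let v be the highest foot of any ι(b). Colour (a,b) according to whether ι(b) has foot v. In the class where it does, every ω(a) has its foot strictly above v. In the other class, every ι(b) has its foot strictly below v, while every ω(a) has its foot at or above v. So in each of the at most four resulting classes, all comparabilities are witnessed in H.

Fix a class. Keep only a witnessing path for each comparability, a path from each row to one of its ports, and a path to each column from one of its ports. Then delete the out-ports.

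Let Γ⁺ be the white side of γ, and choose o in its boundary arc on ∂D. A row's tether follows its chosen path almost to ∂D and then runs just inside ∂D to o. A column's tether follows its chosen path backwards and then runs outside D to o. Thus the class is split. ∎

### 5.3 Two active walls

Suppose both walls are active. The regions having ports on both walls are linearly ordered from low to high, consistently on the two walls. For every pair, B(b) is lower than K(a).

For an arc (a,b)→(a′,b′), the region B(b′) is at least as high as B(b). For wall arcs this follows from (W). For inner arcs it holds because B(b′) is adjacent to K(a), whereas B(b) separates K(a) from all regions lower than B(b).

So B(b) is constant on cycles, and we group by this region. All higher regions lie beyond a single chord of it. Lemma 11 applies, and this case has factor 4.

### 5.4 At most one active wall

After reflecting if necessary, assume the right wall is inactive. Order ∂D linearly from a point ∗ that is not a port or the end of a chord. Choose the order so that the ports on the left wall are consecutive among all ports and appear from highest to lowest. Root the region tree at the region containing ∗.

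If the left wall is inactive, let ω(a) and ι(b) be arbitrary fixed ports of a and b. If it is active, then ω(a)<ι(b) whenever a≰b, and both ω and ι strictly decrease along wall arcs.

These properties are preserved by duality if we also exchange black with white and reverse the order on ∂D.

**Nonadjacent regions.** Suppose K(a) and B(b) are not adjacent. The second edge of the tree path from K(a) to B(b) gives a chord with a on its black side and b on its white side. Let X be the interval of ∂D cut off by this chord that does not contain ∗.

Suppose X is on the black side. Then ω(a)∈X and ι(b)∉X. Every inner arc (a,b)→(a′,b′) has ι(b′)∈X. Colour such pairs according to whether ι(b) is before or after X. Within each colour, ι is strictly monotone along inner arcs. If the left wall is active, only "after" occurs, and ι decreases along all arcs. So neither colour contains a cycle.

The case where X is on the white side is dual. Four colours therefore handle all pairs with nonadjacent regions.

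**Adjacent regions.** At the cost of a factor 2, and by duality, assume that B(b) is a child of K(a) for every pair.

Colour by the distance of K(a) from the root modulo 4. Only two residues occur. For an inner arc (a,b)→(a′,b′), the region K(a) equals K(a′) or is its grandchild. Within a colour, the two regions are therefore equal. By (P), a cycle has at most one wall arc. Hence K(a) is constant on every monochromatic cycle. Fix its value K.

Order the part of ∂K outside its parent chord, if there is one, by letting each child chord replace the interval of ∂D that it cuts off. Let γ(b) be the chord between K and B(b). The *exits* of a are the out-ports and the gates on child chords that a reaches within K.

Divide the pairs into three classes. The first two are disjoint because every row has an out-port.

*Class 1: a has no exit before γ(b).* Here the left wall is inactive, since otherwise ω(a) would be such an exit. For an arc (a,b)→(a′,b′), the row a has an exit on γ(b′), so γ(b′)≥γ(b). Thus γ is constant on cycles. Group by it and apply Lemma 11.

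*Class 2: a has no exit after γ(b).* Now γ(b′)≤γ(b) for inner arcs, and also for wall arcs by (W). Again group by γ. If the left wall is active, every ω(a) precedes the interval cut off by γ, which contains every ι(b). So Lemma 11 applies.

*Class 3: a has exits on both sides of γ(b).* Let s(a) be the first exit of a. We claim that s(a′)≤s(a) for each arc (a,b)→(a′,b′) of a cycle in this class.

First we find an exit z of a that is not an exit of a′ and lies between two exits of a′.

- For an inner arc, take the gate on γ(b′) used by a witnessing path.
- For a wall arc, take z=ω(a). By (W), ω(a′)<z, so z is not an exit of a′. The next arc (a′,b′)→(a″,b″) of the cycle is inner. Since a≰b″, we have z<ι(b″). Hence z precedes γ(b″), on which a′ has an exit.

Suppose s(a)<s(a′). The paths in K from a to s(a) and z must then meet the paths from a′ to two exits on opposite sides of z. Thus s(a) or z is an exit of a′, a contradiction. This proves the claim.

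Group the pairs by their first exit, and fix a group with first exit s. We show that it is split.

For each comparability from a row a to a column b, keep a witnessing path, either in H or through ω(a), the left wall and ι(b). None of these paths uses s, because the row paired with b also reaches s. Also keep the following, and delete everything else:

- for each row, a path in K to s, with s itself removed;
- for each column b, a path in H from ι(b), extended back to its foot if the left wall is active.

Take Γ⁺=K. Let o=∗ if K is the root, and otherwise choose o on the parent chord. The retained graph meets ∂K only in exits after s. Edges enter these exits inside K and leave them outside K.

A row's tether follows its chosen path almost to s, and then runs backwards just inside ∂K to o.

A column's tether follows its chosen path backwards and leaves D. If the left wall is active, it also leaves F at the foot. Outside D, we have retained only parts of the left wall and port edges attached to it, so the tether can run around these to ∗. If K is not the root, the tether continues to o through the far side of the parent chord, where nothing was retained. Thus the group is split.

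**Total factor.** The case of at most one active wall costs at most

4+2·2·(4+4+1)=40.

Including the colours used in Sections 5.1 and 5.2, the total is at most 2+16·40=642. This proves Theorem 10. ∎

## 6. Proofs of Theorems 1 and 2

We include the reductions of [ST] and [GS] in the form we need. A *downset* is a vertex set closed under taking predecessors, and an *upset* is defined dually.

**Lemma 12 (unfolding).** After additions to G that split no face, every set of pairs reduces with factor 2 to sets J with the following property. There is a connected vertex set R, containing a vertex of the outer face but no row or column of J, such that either

- R is a downset and every column is reached from R, or
- R is an upset and every row reaches R.

Deleting R does not change which rows of J reach which columns of J.

*Proof.* Make G connected by repeatedly adding a sink adjacent to two original vertices in different components. Make the rows and columns pendant. Attach a pendant source r to an original vertex in the outer face.

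Put R₀={r}. Let Rᵢ be the upset generated by Rᵢ₋₁ for odd i, and the downset generated by Rᵢ₋₁ for even i. These sets are connected and eventually contain every vertex. Let ℓ(v) be the least i with v∈Rᵢ.

Rows have positive even levels, columns have odd levels, and a≤b implies |ℓ(a)−ℓ(b)|=1. Colour (a,b) by the sign of ℓ(a)−ℓ(b).

In the positive class, every arc (a,b)→(a′,b′) satisfies

ℓ(a)≤ℓ(b′)+1≤ℓ(a′).

In the negative class it satisfies ℓ(a)≥ℓ(b′)−1≥ℓ(a′). So the rows of a monochromatic cycle have one level, and its columns have an adjacent level. Group the pairs by their two levels. For levels j and j+1, take R=Rⱼ₋₁.

Finally, a path from a row cannot enter a downset that does not contain that row. The dual statement holds for columns. ∎

Call a set of pairs *column-exposed* if every column is reached from a vertex on the outer face. Define *row-exposed* dually. In Lemma 12, the set J is column-exposed or row-exposed in G−R, since R lies in the outer face of G−R.

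**Lemma 13.** If w(G)≤w, every set of pairs reduces with factor 4(w+1) to doubly exposed sets in digraphs of radial width at most w+2.

*Proof.* Apply Lemma 12 and delete R. By duality, assume the resulting set is column-exposed.

Let α(v) be the minimum depth of a vertex reachable from v. Colour (a,b) by α(a), using at most w+1 colours. For colour j, restrict the graph to the upset

Q={v : α(v)≥j}.

Pairs whose column is outside Q lie on no monochromatic cycle and may be set aside. All comparabilities within Q are preserved.

Each row reaches a vertex of depth j. This vertex is on the outer face of the restricted graph, because the other vertices of a shortest normal curve from it to the outer face have been deleted. Each remaining column is reached from the old outer face. The first vertex in Q on such a path is on the new outer face. So the set is now both row-exposed and column-exposed.

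Apply Lemma 12 again. By duality, assume R is a downset. Add a sink y₀ in the outer face, with an edge from every vertex on that face. Contract R to a source x₀ and delete loops.

Every row reaches y₀, and x₀ reaches every column. The vertices x₀ and y₀ are adjacent, so they share a face, which we make the outer face. The graph is obtained by deleting R and adding one source and one sink. Thus it is acyclic, has the same row–column comparabilities, and has radial width at most w+2. ∎

Combine Lemma 13, Theorem 10, and Lemmas 8 and 9. Every set I of pairs in a plane acyclic digraph of radial width at most w satisfies

**(1)** χ(I) ≤ 4(w+1) · 642 · (2·min{ρ(I), 252(w+4)+182}+2).

*Proof of Theorem 1.* Apply (1) to all incomparable pairs of P, with w=2k and ρ(I)≤2se(P). ∎

*Proof of Theorem 2.* Apply Lemma 12 to all incomparable pairs of P. After the additions made in its proof, every directed path has at most h+2 vertices.

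Fix a group and delete R. By duality, assume the group is column-exposed. Set aside the pairs lying on no cycle, and delete all vertices that reach no remaining column.

Every remaining vertex reaches a column, and that column is reached from the outer face. So all depths are at most 2h+3, and the radial width is at most 4h+6. Apply (1) to each group, using ρ≤2se(P), and multiply by the factor 2 from Lemma 12. ∎

## References

[B1] H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn, W. T. Trotter, *Planarity and dimension I*, arXiv:2510.18603.

[B2] H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn, W. T. Trotter, *Planarity and dimension II*, arXiv:2607.09294.

[BMT] H. S. Blake, P. Micek, W. T. Trotter, *Boolean dimension and dim-boundedness: Planar cover graph with a zero*, arXiv:2206.06942.

[DETT] G. Di Battista, P. Eades, R. Tamassia, I. G. Tollis, *Graph Drawing: Algorithms for the Visualization of Graphs*, Prentice Hall, 1999.

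[FTW] S. Felsner, W. T. Trotter, V. Wiechert, *The dimension of posets with planar cover graphs*, Graphs Combin. 31 (2015).

[GS] M. Gorsky, M. T. Seweryn, *Posets with k-outerplanar cover graphs have bounded dimension*, arXiv:2103.15920.

[JMW] G. Joret, P. Micek, V. Wiechert, *Planar posets have dimension at most linear in their height*, SIAM J. Discrete Math. 31 (2017).

[K] D. Kelly, *On the dimension of partially ordered sets*, Discrete Math. 35 (1981).

[KMT] J. Kozik, P. Micek, W. T. Trotter, *Dimension is polynomial in height for posets with planar cover graphs*, arXiv:1907.00380.

[KP] B. Keszegh, D. Pálvölgyi, *An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes*, J. Comput. Geom. 10 (2019).

[ST] N. Streib, W. T. Trotter, *Dimension and height for posets with planar cover graphs*, European J. Combin. 35 (2014).

[TM] W. T. Trotter, J. I. Moore, *The dimension of planar posets*, J. Combin. Theory Ser. B 22 (1977).
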